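\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathfrak I}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Short Proof of the Quadratic Tangles Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove Jones's theorem on subfactor planar algebras with annular multiplicities $*10$. A dimension count forces two equalities in the Cauchy--Schwarz inequality, and Jones's two formulae become the product and the sum of the roots of one quadratic polynomial. The same count handles multiplicities $*20$.
\end{abstract}

\section{Introduction}

A subfactor planar algebra can be studied through its minimal projections, which give the vertices of the principal graphs, or through the eigenvectors of the rotation. Strong constraints arise when the two are compared at the first depth $n$ where the algebra exceeds Temperley--Lieb (TL). The main theorem of Jones's paper \cite[Theorem 5.1.11]{J} is the basic example. If the annular multiplicities begin $0^{n-1}10$, then $n$ is even and
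\[
\check r=\frac{[n+2]}{[n]},\qquad
r+\frac1r=2+\frac{2+\omega+\omega^{-1}}{[n][n+2]}.
\]
Here $r\le\check r$ are the ratios of the traces of the two vertices at depth $n$ on the two principal graphs, and $\omega$ is the rotational eigenvalue. Moreover $\omega=-1$ forces $4\mid n$.

We know of three earlier approaches. Jones builds a dual basis for the annular consequences out of a Jones--Wenzl projection on $2n+2$ strings, projects quadratic tangles onto their span, and evaluates two inner products in two ways. Snyder \cite{S} assumes a univalent vertex at depth $n$ and computes part of a connection matrix, which \cite{IJMS} identifies with the rotation. Penneys \cite{P} stays within planar algebras. From a relation of Liu he derives a formula in three cases, according to parity and duality, and then specialises it. The last two approaches apply to other graphs as well. To obtain Jones's full statement from them, however, one must convert the multiplicities into a list of graph pairs and remove the pair with no univalent vertex by Ocneanu's triple point obstruction (see \cite{H} and \cite[\S3.2]{MPPS}). Penneys reproves that obstruction as a separate step.

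The proof below uses no principal graphs, connections, Ocneanu obstruction or Liu relation. It does not even need the annular consequences to be linearly independent. A certain space of dimension at most six is a direct sum of four non-zero corners, so two corners are one-dimensional. In each of these, two evident vectors must be parallel, and this says that an explicit number is a root of
\[
[n]t^2\pm(\omega^{1/2}+\omega^{-1/2})\,t-[n+2].
\]
The roots have modulus greater than one, which identifies the two corners. The theorem is then read off from the coefficients.

Several ingredients are borrowed. Lemma \ref{cs} is a planar form of Ocneanu's observation that a $1\times1$ block of a connection has modulus one, as used in \cite[Theorem 3.1]{MPPS}. Lemma \ref{jw} is well known, and \cite{P} also combines it with the expansion of a minimal projection in terms of the rotational eigenvector. The closing argument with the half turn is Jones's. Our contribution is the count of corners and the single quadratic, which together remove the case analysis.

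We assume that the loop parameter satisfies $\delta>2$. This is not displayed in the statement in \cite{J}, but the proof there uses it, and the statement fails for $\delta<2$: the $E_6$ planar algebra has multiplicities $0^210$. The boundary value $\delta=2$ is treated in a final note.

The proof of the main theorem ends in section \ref{one} and uses nothing after it. Sections \ref{two} and \ref{proj} add short proofs of the two theorems of \cite{J} on multiplicities $*20$ and of its projection formula.

\section{Planar Algebras}

\subsection{Conventions.}\label{conv}

By a planar algebra $\mathcal P$ we mean a subfactor planar algebra. Thus $\mathcal P$ is shaded and spherical, the $P_{k,\pm}$ are finite dimensional, $\dim P_{0,\pm}=1$, and $\langle x,y\rangle=\Tr(x^*y)$ is positive definite. We write $P_k=P_{k,+}$. A $k$-box has $k$ strings at the top, $k$ at the bottom, and its distinguished interval on the left. In $xy$ the box $x$ lies above $y$. We use the following standard facts.

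\begin{description}
\item{(i)} Adding a vertical string on the right or left of $x$ gives $x\otimes1$ or $1\otimes x$. Closing the rightmost or leftmost string gives $\E_R(x)$ or $\E_L(x)$. Both partial traces preserve $\Tr$.

\item{(ii)} The Fourier transform $\F:P_{k,\pm}\to P_{k,\mp}$ bends the top left string down and the bottom right string up. It is unitary, takes TL diagrams to TL diagrams, and satisfies $\F(x)^*=\F^{-1}(x^*)$ and $\F^{2k}=\mathrm{id}$. The rotation is $\rho=\F^2$. The half turn $\F^k$ is a trace-preserving $*$-anti-isomorphism, which changes the shading exactly when $k$ is odd.

\item{(iii)} Write $\delta=q+q^{-1}$ and $[k]=(q^k-q^{-k})/(q-q^{-1})$. Then
\[
[k-1]+[k+1]=\delta[k],\qquad [k+1]^2-1=[k][k+2].
\]
Since $\delta>2$, the first identity gives $[k+1]>[k]+1$ for $k\ge1$.

\item{(iv)} Let $E_i$ be the usual cup-cap diagrams, with $E_i^2=\delta E_i$. The Jones--Wenzl projection $p_k\in TL_k$ (of either shading) is $1$ plus a combination of non-identity diagrams, and its product with any non-identity diagram is zero. It is preserved by the half turn, has trace $[k+1]$, and satisfies Wenzl's recursion \cite{W}
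\[
p_{k+1}=p_k\otimes1-\frac{[k]}{[k+1]}(p_k\otimes1)E_k(p_k\otimes1).
\]
\end{description}

\subsection{One Jones--Wenzl coefficient.}

\begin{lemma}\label{jw}
$\displaystyle\langle p_n,\F p_n\rangle=(-1)^{n-1}\frac{[n+1]}{[n]}$.
\end{lemma}

\begin{proof}
Among diagrams only the identity pairs non-trivially with $p_n$. So the inner product is $[n+1]c_n$, where $c_n$ is the coefficient of $\F^{-1}(1)=E_1\cdots E_{n-1}$ in $p_n$. The diagram $E_1\cdots E_k$ has just one bottom arc, at $(k,k+1)$. In Wenzl's recursion it therefore arises only in the second term, from $1$ in the lower $p_k$ and $E_1\cdots E_{k-1}$ in the upper one. Hence $c_{k+1}=-\frac{[k]}{[k+1]}c_k$, and $c_1=1$.
\end{proof}

\section{Supertransitivity and annular multiplicity.}

\subsection{Supertransitivity.}

From now on $\mathcal P$ is $(n-1)$-supertransitive, that is, $P_{n-1,\pm}=TL_{n-1,\pm}$. Let $L$ be the orthogonal complement of TL in $P_{n,+}$, and let $m=\dim L$. A check marks the corresponding object in $P_{n,-}$, so $\check L=\F L$. When $m=1$ the scalar $\omega$ by which $\rho$ acts on $L$ is the \emph{chirality}.

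Capping two adjacent strings of an element of $L$ gives an $(n-1)$-box orthogonal to TL, hence zero. So $p_n$ acts as the identity on $L$ from both sides. It is therefore central in $P_n$, and
\[
\I=p_nP_n=\mathbb Cp_n\oplus L
\]
is a $C^*$-algebra of dimension $m+1$, with $L$ as its trace zero part. If $m\le2$ it is commutative, and $p_n$ is the sum of its $m+1$ minimal projections.

For $x$ in $\I$ or $\check\I$, each partial trace of $x$ lies in $TL_{n-1}$ and is killed by every $E_i$, so it is a multiple of $p_{n-1}$. Taking traces, we get (with the appropriate shadings)
\begin{equation}\label{partial}
\E_L(x)=\frac{\Tr(x)}{[n]}\,p_{n-1},\qquad \E_R(x)=\frac{\Tr(x)}{[n]}\,p_{n-1}.
\end{equation}

\subsection{Annular multiplicity.}

The annular multiplicity $a_k$ is the codimension in $P_k$ of the span of the images of $P_{k-1}$ under annular tangles. Thus $a_n=m$. The sequence is said to begin $0^{n-1}m0$, or $*m0$, if also $a_{n+1}=0$.

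Let $Z=E_n\cdots E_1\in TL_{n+1}$. This diagram has one top arc, at $(n,n+1)$, and one bottom arc, at $(1,2)$.

\begin{lemma}\label{count}
If $a_{n+1}=0$, then $V=(p_n\otimes1)P_{n+1}(1\otimes p_n)$ has dimension at most $4m+2$.
\end{lemma}

\begin{proof}
By hypothesis $P_{n+1}$ is spanned by TL diagrams and by annular tangles applied to $L$. Such a tangle gives zero unless all $2n$ inner points are joined to the outer boundary. The two remaining outer points are then adjacent and joined by a cup. Closed loops aside, the position of the cup determines the tangle up to a power of $\rho$, and $\rho L=L$. So each of the $2n+2$ positions contributes at most $m$ dimensions.

Now multiply by $p_n\otimes1$ above and $1\otimes p_n$ below. Each projection kills $n-1$ of the positions, which leaves four. A surviving TL diagram has no top arc other than $(n,n+1)$ and no bottom arc other than $(1,2)$, so it is $1$ or $Z$.
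\end{proof}

\section{Inner product formulae.}

\subsection{Two vectors in each corner.}

For non-zero projections $g\in\I$ and $\check g\in\check\I$ put
\[
V(g,\check g)=(g\otimes1)P_{n+1}(1\otimes\check g),\qquad
h(g,\check g)=\frac{[n]\,\langle\check g,\F g\rangle}{\Tr(g)\Tr(\check g)}.
\]

\begin{lemma}\label{cs}
The corner $V(g,\check g)$ is non-zero and $|h(g,\check g)|\le1$. If the corner is one-dimensional, then $|h(g,\check g)|=1$.
\end{lemma}

\begin{proof}
The corner contains $u=(g\otimes1)(1\otimes\check g)$ and $v=(g\otimes1)Z(1\otimes\check g)$. With a thick line for $n-1$ strings, these are
\[
u=\begin{tikzpicture}[baseline=1cm,scale=.85]
\draw (0.2,0)--(0.2,2.6); \draw (1.6,0)--(1.6,2.6);
\draw[line width=2.5pt] (0.9,0)--(0.9,2.6);
\draw[fill=white] (0,1.6) rectangle (1.2,2.2); \node at (0.6,1.9) {$g$};
\draw[fill=white] (0.6,0.4) rectangle (1.8,1); \node at (1.2,0.7) {$\check g$};
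\end{tikzpicture}
\qquad\qquad
v=\begin{tikzpicture}[baseline=1cm,scale=.85]
\draw (1.6,2.6)--(1.6,1.5) arc (180:360:0.3) --(2.2,2.6);
\draw (0.2,0)--(0.2,1.1) arc (0:180:0.3) --(-0.4,0);
\draw[line width=2.5pt] (0.9,0)--(0.9,2.6);
\draw[fill=white] (0.6,1.6) rectangle (1.8,2.2); \node at (1.2,1.9) {$g$};
\draw[fill=white] (0,0.4) rectangle (1.2,1); \node at (0.6,0.7) {$\check g$};
\end{tikzpicture}
\]
In each inner product below, use $g^2=g$ and $\check g^2=\check g$ to leave one copy of each box. By \eqref{partial} and $\Tr(p_{n-1})=[n]$,
\begin{align*}
\langle u,u\rangle&=\Tr\big(\E_L(g)\,\E_R(\check g)\big)=\Tr(g)\Tr(\check g)/[n],\\
\langle v,v\rangle&=\Tr\big(\E_R(g)\,\E_L(\check g)\big)=\Tr(g)\Tr(\check g)/[n].
\end{align*}
Closing the leftmost string of $(g\otimes1)Z$ gives $\F g$, so
\[
\langle u,v\rangle=\Tr\big((1\otimes\check g)(g\otimes1)Z\big)=\langle\check g,\F g\rangle.
\]
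Thus $u\ne0$ and $h(g,\check g)=\langle u,v\rangle/(\|u\|\,\|v\|)$. Apply Cauchy--Schwarz.
\end{proof}

\section{Applications to subfactors.}

\subsection{Multiplicity one.}\label{one}

Let $m=1$. Name the minimal projections $e,f$ of $\I$ and $\check e,\check f$ of $\check\I$ so that
\[
r=\frac{\Tr(f)}{\Tr(e)}\ge1,\qquad \check r=\frac{\Tr(\check f)}{\Tr(\check e)}\ge1.
\]
Reversing the shading if necessary, we arrange that $r\le\check r$.

\begin{theorem}[{Jones \cite[Theorem 5.1.11]{J}}]\label{main}
Suppose that $\mathcal P$ has annular multiplicities beginning $0^{n-1}10$ and chirality $\omega$. Then $n$ is even,
\[
\check r=\frac{[n+2]}{[n]}\qquad\text{and}\qquad
r+\frac1r=2+\frac{2+\omega+\omega^{-1}}{[n][n+2]}.
\]
Moreover $\omega^{n/2}=1$. In particular $4$ divides $n$ when $\omega=-1$.
\end{theorem}

\begin{proof}
Put $R=\sqrt r\,e-f/\sqrt r$ and $\check R=\sqrt{\check r}\,\check e-\check f/\sqrt{\check r}$. These are self-adjoint and have trace zero, so they span $L$ and $\check L$. Like $p_n$, they have squared norm $[n+1]$. Hence $\F R=\sigma\check R$ with $|\sigma|=1$. Taking adjoints gives $\F^{-1}R=\bar\sigma\check R$, so $\omega=\sigma^2$.

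Take $g\in\{e,f\}$ and $\check g\in\{\check e,\check f\}$. Define real numbers $x,y$ by $Rg=xg$ and $\check R\check g=y\check g$, and put $t=xy$. The four values of $t$ are
\[
\begin{array}{c|cc}
 &\check e&\check f\\ \hline
e&\sqrt{r\check r}&-\sqrt{r/\check r}\\
f&-\sqrt{\check r/r}&1/\sqrt{r\check r}
\end{array}
\]
In the orthogonal bases $\{p_n,R\}$ and $\{p_n,\check R\}$ we have
\[
g=\frac{\Tr(g)}{[n+1]}(p_n+xR),\qquad
\check g=\frac{\Tr(\check g)}{[n+1]}(p_n+y\check R).
\]
Since $\check R$ is orthogonal to TL, Lemma \ref{jw} gives
\[
h(g,\check g)=\frac{(-1)^{n-1}+[n]\sigma t}{[n+1]}.
\]
If $|h(g,\check g)|=1$, then $1+[n]|t|\ge[n+1]>1+[n]$, so $|t|>1$. Squaring the modulus and using $[n+1]^2-1=[n][n+2]$, we also get
\begin{equation}\label{quadratic}
[n]t^2-(-1)^n(\sigma+\bar\sigma)\,t-[n+2]=0.
\end{equation}

By Lemma \ref{count}, $\dim V\le6$. As $V$ is the direct sum of the four non-zero corners $V(g,\check g)$, at least two of them are one-dimensional, and these have $|h|=1$ by Lemma \ref{cs}. The second column of the table has $|t|\le1$, so they are the two in the first column. Therefore $\check r>r$, and the two roots of \eqref{quadratic} are $\sqrt{r\check r}$ and $-\sqrt{\check r/r}$. Their product and sum give
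\[
\check r=\frac{[n+2]}{[n]},\qquad
\sqrt{\check r}\,\Big(\sqrt r-\frac1{\sqrt r}\Big)=(-1)^n\,\frac{\sigma+\bar\sigma}{[n]}.
\]
Squaring the second equation and dividing by the first yields the formula for $r+1/r$.

If $n$ were odd, the half turn would carry $\{e,f\}$ to $\{\check e,\check f\}$ and preserve traces, contradicting $\check r>r$. So $n$ is even, and the half turn permutes $\check e$ and $\check f$. Their traces differ, so it fixes both. Hence $\check R=\F^n\check R=\omega^{n/2}\check R$.
\end{proof}

As a check, take the Fuss--Catalan example of \cite{J}, with $n=2$, $\omega=1$, $\delta=b\sqrt2$, $r=b^2/(b^2-1)$ and $\check r=2(b^2-1)$. Here $\sqrt{r\check r}=\delta$, and \eqref{quadratic} with $\sigma=1$ becomes the identity $\delta^3-2\delta=[4]$.

\begin{corollary}
Of the four vertices $e,f,\check e,\check f$ of the principal graphs, only $\check e$ is univalent.
\end{corollary}

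\begin{proof}
By the eigenvector equation for the traces, such a vertex is univalent exactly when its trace is $[n]/\delta$. We have $\Tr(\check e)=[n+1]/(1+\check r)=[n]/\delta$. The other three traces are larger, because $\check r>r\ge1$.
\end{proof}

\subsection{Multiplicity two.}\label{two}

Suppose the multiplicities begin $0^{n-1}20$. Let $e_i$ and $\check e_j$ ($1\le i,j\le3$) be the minimal projections of $\I$ and $\check\I$, with traces $d_i$ and $\check d_j$, and put $h_{ij}=h(e_i,\check e_j)$. Nine non-zero corners now share at most ten dimensions. So $|h_{ij}|=1$ with at most one exception, which we may take to be $h_{33}$. By \ref{conv}(ii),
\begin{equation}\label{transpose}
\langle\check e_j,\F e_i\rangle=\langle e_i,\F\check e_j\rangle,
\end{equation}
so reversing the shading transposes $h$, and statements about rows also hold for columns.

We first record what the unitarity of $\F$ says about $h$. The resulting equations are those of the branch matrix studied in \cite[Lemma 3.1]{IJMS}. Since $e_i-\frac{d_i}{[n+1]}p_n\in L$, we have
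\[
\F e_i=\frac{d_i}{[n]}\Big(w+\sum_jh_{ij}\check e_j\Big),\qquad
w=\frac{[n]}{[n+1]}(1-p_n)\F p_n.
\]
Lemma \ref{jw} gives $\langle p_n,\F e_i\rangle=(-1)^{n-1}d_i/[n]$ and $\|w\|^2=([n]^2-1)/[n+1]=[n-1]$. From $\|\F e_i\|^2=d_i$ we get
\[
[n]^2/d_i=[n-1]+\sum_j\check d_j|h_{ij}|^2\le\delta[n],
\]
with equality for $i=1,2$. Put $d=[n]/\delta$. Then $d_1=d_2=\check d_1=\check d_2=d$ and $d_3=\check d_3=\kappa d$ with $\kappa\ge1$, and $[n-1]=(\delta^2-2-\kappa)d$. The value of $\langle p_n,\F e_i\rangle$ and the relation $\langle\F e_2,\F e_1\rangle=0$ now read
\begin{align}
h_{i1}+h_{i2}+\kappa h_{i3}&=(-1)^{n-1}/d,\label{rows}\\
h_{11}\bar h_{21}+h_{12}\bar h_{22}+\kappa h_{13}\bar h_{23}&=2+\kappa-\delta^2.\label{orth}
\end{align}

\begin{lemma}\label{differ}
For every $j$ we have $h_{1j}\ne h_{2j}$ and $h_{j1}\ne h_{j2}$.
\end{lemma}

\begin{proof}
It suffices to treat rows. Put $\Delta_j=h_{1j}-h_{2j}$, so $|\Delta_j|\le2$. By \eqref{rows} and the real part of \eqref{orth},
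\[
\Delta_1+\Delta_2+\kappa\Delta_3=0,\qquad
|\Delta_1|^2+|\Delta_2|^2+\kappa|\Delta_3|^2=2\delta^2>8.
\]
If some $\Delta_j$ vanished, the first equation and $\kappa\ge1$ would bound each of the two remaining terms of the second by $4$.
\end{proof}

\begin{theorem}[{Jones \cite[Theorems 5.2.2 and 5.2.3]{J}}]
Suppose that $\mathcal P$ has annular multiplicities beginning $0^{n-1}20$. If $n\ge3$, then $n$ is even. In all cases the two eigenvalues of $\rho$ on $L$ are distinct.
\end{theorem}

\begin{proof}
Suppose $n\ge3$ is odd, and label so that $\check e_i=\F^ne_i$. By \eqref{transpose} and $\F^{2n}=\mathrm{id}$, the matrix $h$ is symmetric. Its possible exceptional entry is therefore diagonal, and we may still take it to be $h_{33}$. Put $z=h_{12}=h_{21}$. By \eqref{rows}, $h_{11}-h_{22}=\kappa(h_{23}-h_{13})$, so the imaginary part of \eqref{orth} becomes
\[
\operatorname{Im}\big((h_{13}-z)\overline{(h_{23}-z)}\big)=0.
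\]
Thus $z,h_{13},h_{23}$ are collinear points of the unit circle, and two of them coincide. By Lemma \ref{differ}, $z=h_{i3}$ for $i=1$ or $2$. Then \eqref{rows} gives $1/d=|h_{ii}+(1+\kappa)z|\ge\kappa\ge1$, whereas $d=[n]/[2]>1$.

Now let $n$ be arbitrary and suppose that $\rho$ is a scalar $\sigma^2$ on $L$. Then $\bar\sigma\F$ preserves self-adjointness on $L$, so every $h_{ij}$ lies on the line $(-1)^{n-1}/[n+1]+\sigma\mathbb R$. This line meets the unit circle at most twice. Lemma \ref{differ} then forces $h_{11}=h_{22}$ and $h_{12}=h_{21}$, and \eqref{rows} gives $h_{13}=h_{23}$, contradicting the same lemma.
\end{proof}

\section{Projection of quadratic tangles.}\label{proj}

\subsection{The dual basis.}

We have not needed the projection formula of \cite[\S4]{J}. For completeness we derive it, replacing the expansion of $p_{2n+2}$ used there by the standard inversion of a cyclic tridiagonal matrix. The remaining steps follow \cite{J}.

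Let $m$ be arbitrary. Choose an orthonormal basis $\mathfrak B$ of $L$ consisting of self-adjoint eigenvectors of $\rho$. For $R\in\mathfrak B$ with eigenvalue $\omega_R=\sigma_R^2$, put $\check R=\bar\sigma_R\F R$. Let $N=2n+2$. For $j\in\mathbb Z/N\mathbb Z$ let $\cup_jR$ be $\F^j(1\otimes\check R)$ if $j$ is even and $\F^j(1\otimes R)$ if $j$ is odd. There is one for each position of the cup, so these span the space $\mathfrak A$ of annular consequences of $L$ in $P_{n+1}$, which is orthogonal to TL. In an inner product, cups in equal positions form a loop and cups in adjacent positions produce one click of rotation. Thus
\begin{equation}\label{gram}
\langle\cup_iR,\cup_iR\rangle=\delta,\qquad
\langle\cup_iR,\cup_{i\pm1}R\rangle=\sigma_R^{\pm1}.
\end{equation}
All other inner products vanish, because a box is capped or $\mathfrak B$ is orthonormal.

\begin{proposition}[Jones]
Put $W_R=q^N+q^{-N}-\omega_R-\omega_R^{-1}>0$. The $\cup_iR$ form a basis of $\mathfrak A$, with dual basis
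\[
\hat\cup_iR=\frac1{W_R}\sum_{j=0}^{N-1}(-\sigma_R)^{-j}\big(\omega_R[j]+[N-j]\big)\cup_{i+j}R.
\]
For $S,T\in\mathfrak B$, the orthogonal projection of $S\circ T=(S\otimes1)E_n(T\otimes1)$ onto $TL_{n+1}\oplus\mathfrak A$ is
\[
\frac{\Tr(ST)}{[n+2]}\,p_{n+1}+\sum_{R\in\mathfrak B}
\Big(\sigma_R^n\Tr(RST)\,\hat\cup_{n+1}R
+\sigma_S\bar\sigma_T\Tr(\check R\check S\check T)\,\hat\cup_0R\Big).
\]
\end{proposition}

\begin{proof}
Drop the subscript $R$ and let $b_j=(-\sigma)^{-j}(\omega[j]+[N-j])$ for $0\le j\le N$. Since $\sigma^N=\omega$, we have $b_N=b_0$. The recursion for quantum integers gives $\bar\sigma b_{j-1}+\delta b_j+\sigma b_{j+1}=0$ for $0<j<N$, while
\[
\bar\sigma b_{N-1}+\delta b_0+\sigma b_1=\delta[N]-2[N-1]-\omega-\omega^{-1}=W.
\]
By \eqref{gram} this proves the first assertion.

Every cap on the top or bottom kills $S\circ T$. So its TL component is a multiple of $p_{n+1}$, determined by the trace, and it is orthogonal to $\cup_jR$ unless $j=0$ or $n+1$. The two remaining inner products follow from $\E_L(S\circ T)=\F(S)\F^{-1}(T)$ and $\cup_{n+1}R=\sigma^nR\otimes1$, where $\sigma^n=\pm1$.
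\end{proof}

The projection commutes with $\F$, so this also gives the projections of all rotations of $S\circ T$.

\medskip
\noindent\textbf{Note.} Theorem \ref{main} remains true at $\delta=2$. Its proof used $\delta>2$ only to get $|t|>1$ from $|h|=1$. If $\omega\ne1$, then $\sigma$ is not real, the triangle inequality used there is strict, and nothing changes.

If $\omega=1$, we get only $|t|\ge1$. But then $\sigma=\pm1$, and $\sum_j(-\sigma)^j\cup_jR=0$ by \eqref{gram}. So $\dim V\le5$ and three corners are one-dimensional. The table consists of two reciprocal pairs, and each pair now contains a root of \eqref{quadratic} of modulus at least one. The roots are therefore again $\sqrt{r\check r}$ and $-\sqrt{\check r/r}$, and both formulae follow. They give $\Tr(\check e)=n/2$. At index $4$ a principal graph is an affine Dynkin diagram or one of $A_\infty$, $A_{\infty,\infty}$, $D_\infty$ (see \cite{GHJ}), and all its vertices have integer trace. So $n$ is even.

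\end{document}
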